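\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bo}{{\boldsymbol 0}}
\newcommand{\mm}{\mathsf m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\textit{#1}}\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
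\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}


\begin{document}
\frenchspacing

\title[Bohr chaoticity and averaged Riesz products]{Bohr chaoticity of principal algebraic actions and averaged Riesz products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Schmidt and Verbitskiy proved that a principal algebraic $\Z^d$-action is Bohr chaotic if $d=1$ and its entropy is positive, or if $d\ge2$ and its defining polynomial is atoral. We give one short proof of both results, based on Gram--Schmidt orthogonalization and finite Riesz products. The proof uses only the positivity of the Mahler measure, so it also removes the atorality assumption.
\end{abstract}

\maketitle

\section{Introduction}

The notion of Bohr chaoticity comes from \cite{FFRS} for a single map and from \cite{FSV} for $\Z^d$-actions. It singles out the systems which correlate with every bounded sequence that is not negligible on average. To be precise, put $\N=\{0,1,2,\dots\}$ and call $\bw=(w_\bn)\in\ell^\infty(\N^d,\mathbb C)$ a \emph{non-trivial weight} if
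\[
\limsup_{N\to\infty}\frac1{N^d}\sum_{\bn\in[0,N-1]^d}|w_\bn|>0 .
\]

\begin{defn}[\cite{FFRS,FSV}]
Let $\Z^d$ act on a compact space $X$ by homeomorphisms $\alpha^\bn$. The system $(X,\alpha)$ is \emph{Bohr chaotic} if each non-trivial weight $\bw$ admits $\phi\in C(X)$ and $x\in X$ with
\begin{equation}\label{eq:BC}
\limsup_{N\to\infty}\frac1{N^d}\biggl|\sum_{\bn\in[0,N-1]^d}w_\bn\,\phi(\alpha^\bn x)\biggr|>0 .
\end{equation}
\end{defn}

Positive entropy is necessary for this property, but not sufficient \cite{FFRS,FSV}. The following systems are known to be Bohr chaotic:
\begin{itemize}
\item maps with a horseshoe, and affine toral endomorphisms of positive entropy \cite{FFRS};
\item non-trivial invertible systems with specification \cite{Tal}, and homeomorphisms with suitable homoclinic orbits and shadowing \cite{Kaw};
\item principal algebraic $\Z$-actions of positive entropy, and principal algebraic $\Z^d$-actions, $d\ge2$, defined by atoral polynomials \cite{FSV};
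\item maps with a semi-horseshoe \cite{HLT}. By work of Huang, Li, Xu and Ye quoted there, these include all positive entropy automorphisms of compact metric abelian groups, which gives a second proof of the case $d=1$ of the preceding item.
\end{itemize}

The purpose of this note is to give a simpler proof of the two theorems of Fan, Schmidt and Verbitskiy in the third item. We show, for all $d\ge1$ at once, that the principal action $(X_f,\alpha_f)$ of a Laurent polynomial $f$ is Bohr chaotic as soon as $f$ has positive Mahler measure. Thus atorality is not needed, as was anticipated in \cite[Section 8]{FSV}.

\medskip
As in \cite{FSV}, we encode the weight in a Riesz product. The difficulty is that multiples of $f$ with small coefficients give relations among the coordinate characters of $X_f$, and these relations spoil the Fourier coefficients of the product. In \cite{FSV} they are avoided by passing to a sparse sublattice of $\Z^d$. That this is possible is shown by means of complex and $p$-adic roots for $d=1$, and by means of summable homoclinic points and a gap theorem for $d\ge2$. An almost everywhere convergence theorem then completes the argument.

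We use none of these tools. We keep all the coordinates, and average the Riesz product over a random translation whose Fourier transform vanishes at the relations but is bounded below at the coordinate characters. Such a translation can be read off from the Gram--Schmidt orthogonalization of the shifts of $f$.

The ingredients have classical sources. Riesz products with a small parameter, and the use of a self-convolution to make Fourier coefficients nonnegative, come from the theory of Sidon sets, notably from Rider \cite{Rider} and Drury \cite{Drury}. The lower bound for the Gram--Schmidt vectors is the easy half of Szeg\H o's theorem, in the lexicographic form of Helson and Lowdenslager \cite{HL}. The box spanned by these vectors is the fundamental domain of Babai's nearest plane algorithm \cite{Babai}. Fourier transforms of linear images of product measures were applied to algebraic actions by Hayes \cite{Hayes}. What we need of these ideas is proved below.

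\smallskip
Section \ref{s:actions} fixes the notation and states the results (Theorems \ref{thm:main} and \ref{thm:atoral}). Section \ref{s:riesz} constructs the averaged Riesz products, and Section \ref{s:bohr} deduces the theorems. Section \ref{s:remarks} comments on toral polynomials and Sidon sets.

\section{Algebraic $\Z^d$-actions}\label{s:actions}

Put $\T=\mathbb R/\Z$, $e(t)=e^{2\pi it}$ and $e(\bt)=(e(t_1),\dots,e(t_d))$. Let $R_d=\Z[z_1^{\pm1},\dots,z_d^{\pm1}]$, and let $(f)$ be the ideal generated by $f\in R_d$. We identify a real Laurent polynomial $g=\sum_\bn g_\bn\bz^\bn$ with its sequence of coefficients, and write
\[
\langle g,h\rangle=\sum_{\bn\in\Z^d} g_\bn h_\bn,\qquad \|g\|_2=\langle g,g\rangle^{1/2}.
\]
The same formula defines $\langle v,x\rangle\in\T$ for $v\in R_d$ and $x\in\T^{\Z^d}$. The \emph{principal algebraic action} of $f\in R_d$ is the shift $(\alpha_f^\bk x)_\bn=x_{\bn+\bk}$ on the compact group
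\begin{equation}\label{eq:Xf}
X_f=\bigl\{x\in\T^{\Z^d}\mid \langle\bz^\bn f,x\rangle=0\text{ for all }\bn\in\Z^d\bigr\}.
\end{equation}
Its Haar probability measure is denoted by $\lambda_f$.

\subsection{Mahler measure}
The (logarithmic) \emph{Mahler measure} of a nonzero Laurent polynomial $g$ is
\[
\mm(g)=\int_{\T^d}\log|g(e(\bt))|\,d\bt .
\]
The entropy formula of Lind, Schmidt and Ward \cite[Theorem 3.1]{LSW} states that
\begin{equation}\label{eq:entropy}
h_{\rm top}(X_f,\alpha_f)=\mm(f)\qquad(0\ne f\in R_d).
\end{equation}
It will serve only to restate the inequality $\mm(f)>0$ in terms of entropy.

In one variable, if $p=\sum_{j=a}^bp_jz^j$ has $p_ap_b\ne0$ and nonzero roots $\zeta_1,\dots,\zeta_{b-a}$, Jensen's formula reads
\begin{equation}\label{eq:jensen}
\mm(p)=\log|p_b|+\sum_i\log^+|\zeta_i|=\log|p_a|+\sum_i\log^+|\zeta_i^{-1}| .
\end{equation}
In several variables, order $\Z^d$ lexicographically by $\prec$. The \emph{leading coefficient} of $g\ne0$ is $g_\bk$, where $\bk$ is the largest element of the support of $g$. We recall a standard estimate.

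\begin{lem}\label{lem:mahler}
If $g\ne0$ is a real Laurent polynomial with leading coefficient $g_\bk$, then $\log|g_\bk|\le\mm(g)\le\log\|g\|_2$.
\end{lem}

\begin{proof}
The upper bound follows from Parseval's identity and the concavity of the logarithm. For the lower bound, let $p(z_2,\dots,z_d)$ be the coefficient of the highest power of $z_1$ in $g$. Applying \eqref{eq:jensen} in $z_1$ and integrating over the other variables gives $\mm(g)\ge\mm(p)$. Since $p$ also has leading coefficient $g_\bk$, induction on $d$ finishes the proof.
\end{proof}

As $\mm(fg)=\mm(f)+\mm(g)$, it follows that
\begin{equation}\label{eq:key}
\log\|fg\|_2\ \ge\ \mm(fg)\ \ge\ \mm(f)
\end{equation}
whenever $0\ne f\in R_d$ and $g$ is a real Laurent polynomial whose leading coefficient has modulus at least $1$.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $d\ge1$, and let $0\ne f\in R_d$ satisfy $\mm(f)>0$. Then $(X_f,\alpha_f)$ is Bohr chaotic. One can take $\phi(x)=\cos2\pi x_\bo$ in \eqref{eq:BC} for every non-trivial weight.
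\end{thm}

The case $d=1$ is \cite[Theorem 2.1]{FSV}. The other main result of that paper, \cite[Theorem 2.3]{FSV}, involves the following notion.

\begin{defn}[\cite{LSV}]
Let $f\in R_d$ be neither zero nor a unit, and put $\mathsf U(f)=\{\bt\in\T^d\mid f(e(\bt))=0\}$. Then $f$ is \emph{atoral} if $\mathsf U(f)$ is empty or has dimension at most $d-2$, and \emph{toral} otherwise.
\end{defn}

Here $\mathsf U(f)$, viewed as a real algebraic subset of $\mathbb C^d$, is a finite union of smooth cells, and its dimension is the largest dimension of a cell.

\begin{thm}\label{thm:atoral}
For $d\ge2$, the action $(X_f,\alpha_f)$ of an atoral polynomial $f\in R_d$ has positive topological entropy and is Bohr chaotic.
\end{thm}

\section{Riesz product measures on $X_f$}\label{s:riesz}

Throughout this section $f$ is a nonzero element of $R_d$ with $\mm(f)>0$. Write $\sinc a=(\sin\pi a)/(\pi a)$, with $\sinc0=1$, and set
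\[
M=e^{\mm(f)}>1,\qquad c=\sinc^2(1/M)\in(0,1).
\]

\subsection{The characters of $X_f$}
The characters of $\T^{\Z^d}$ are the functions $\gamma^{(v)}(x)=e(\langle v,x\rangle)$, $v\in R_d$. By \eqref{eq:Xf}, $X_f$ is the annihilator of $(f)$. By Pontryagin duality, $\gamma^{(v)}$ is therefore trivial on $X_f$ exactly when $v\in(f)$, so that
\begin{equation}\label{eq:haar}
\int_{X_f}\gamma^{(v)}\,d\lambda_f=
\begin{cases}1&\text{if }v\in(f),\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{A random translation}

\begin{lem}\label{lem:noise}
For every finite set $V\subset R_d$ there is a random point $Y\in\T^{\Z^d}$ whose Fourier transform $\Phi(v)=\E\,\gamma^{(v)}(Y)$ satisfies
\begin{enumerate}
\item[(i)] $\Phi(v)\ge0$ for all $v\in R_d$;
\item[(ii)] $\Phi(v)=0$ for all nonzero $v\in V\cap(f)$;
\item[(iii)] $\Phi(\bz^\bn)\ge c$ for all $\bn\in\Z^d$.
\end{enumerate}
\end{lem}

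\begin{proof}
Choose a finite set $K\subset\Z^d$ containing the support of $v/f$ for every $v\in V\cap(f)$. Apply the Gram--Schmidt process, without normalizing, to the polynomials $\bz^\bk f$, $\bk\in K$, taken in increasing order. This gives pairwise orthogonal polynomials $b_\bk$. Each is the product of $f$ and a real polynomial with leading coefficient $1$, so $\|b_\bk\|_2\ge M$ by \eqref{eq:key}. The vectors $u_\bk=b_\bk/\|b_\bk\|_2^2$ are thus orthogonal and of length at most $1/M$, and
\begin{equation}\label{eq:triangular}
\langle\bz^\bk f,u_\bk\rangle=1,\qquad \langle\bz^\bj f,u_\bk\rangle=0\quad(\bj,\bk\in K,\ \bj\prec\bk).
\end{equation}
Let $\xi_\bk,\xi'_\bk$, $\bk\in K$, be independent random variables, uniform on $[0,1]$, and reduce coefficients modulo $1$ to define
\[
Y=\sum_{\bk\in K}(\xi_\bk-\xi'_\bk)\,u_\bk\pmod 1 .
\]
Since $\bigl|\int_0^1e(at)\,dt\bigr|^2=\sinc^2a$, independence gives
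\[
\Phi(v)=\prod_{\bk\in K}\sinc^2\langle v,u_\bk\rangle\qquad(v\in R_d).
\]
This proves (i).

For (ii), write $v=fg$ with $0\ne g\in R_d$, and let $g_\bk$ be the leading coefficient of $g$. By \eqref{eq:triangular}, $\langle v,u_\bk\rangle=g_\bk$. This is a nonzero integer, and hence a zero of $\sinc$.

For (iii), put $a_\bk=\langle\bz^\bn,u_\bk\rangle$. Bessel's inequality gives $\sum_\bk a_\bk^2\le M^{-2}<1$. By Euler's product for the sine and the inequality $\prod(1-y_\bk)\ge1-\sum y_\bk$ for $y_\bk\in[0,1]$,
\[
\prod_{\bk\in K}\sinc a_\bk=\prod_{j\ge1}\prod_{\bk\in K}\Bigl(1-\frac{a_\bk^2}{j^2}\Bigr)\ge\prod_{j\ge1}\Bigl(1-\frac1{M^2j^2}\Bigr)=\sinc(1/M)>0 .
\]
Squaring yields (iii).
\end{proof}

\subsection{Averaged Riesz products}

\begin{prop}\label{prop:signs}
For every choice of signs $s_\bn\in\{-1,1\}$, $\bn\in\Z^d$, there is a Borel probability measure $\mu$ on $X_f$ such that
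\begin{equation}\label{eq:signs}
s_\bn\int_{X_f}\cos(2\pi x_\bn)\,d\mu(x)\ \ge\ \frac{c^2}{16}\qquad\text{for all }\bn\in\Z^d .
\end{equation}
\end{prop}

\begin{proof}
By weak$^*$ compactness of the set of probability measures, it suffices to achieve \eqref{eq:signs} for all $\bn$ in a given finite set $F$. Let $V$ be the set of polynomials with support in $F$ and coefficients in $\{-1,0,1\}$, and take $Y$ and $\Phi$ from Lemma \ref{lem:noise}. For $v\in V$, let $|v|$ be the number of nonzero coefficients of $v$, and put $s^v=\prod_{\bn\in F} s_\bn^{v_\bn}$.

\step{Step 1. The measure.} For $0<\eps\le\frac12$ define
\[
P(x)=\E\prod_{\bn\in F}\bigl(1+2\eps s_\bn\cos2\pi(x_\bn+Y_\bn)\bigr)=\sum_{v\in V}\eps^{|v|}s^v\,\Phi(v)\,\gamma^{(v)}(x).
\]
The first expression shows that $P\ge0$. The second, with \eqref{eq:haar} and (ii), shows that $\int P\,d\lambda_f=\Phi(0)=1$. So $d\mu=P\,d\lambda_f$ is a probability measure on $X_f$.

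Fix $\bn\in F$ and let $V_\bn=\{v\in V\mid v-\bz^\bn\in(f)\}$. Integrate $e(-x_\bn)P(x)$ using \eqref{eq:haar}, and take real parts, to obtain
\begin{equation}\label{eq:coef}
\int_{X_f}\cos(2\pi x_\bn)\,d\mu(x)=\sum_{v\in V_\bn}\eps^{|v|}s^v\,\Phi(v).
\end{equation}

\step{Step 2. The terms with $|v|\ge2$.} The function $\Phi$ depends neither on $\eps$ nor on the signs. Taking $\eps=\frac12$ and all signs equal to $1$ in \eqref{eq:coef}, we find that $\sum_{v\in V_\bn}2^{-|v|}\Phi(v)\le1$. Hence, by (i), for any $\eps\le\frac12$ and any signs the terms with $|v|\ge2$ have total modulus
\[
\sum_{v\in V_\bn,\ |v|\ge2}(2\eps)^{|v|}\,2^{-|v|}\Phi(v)\le4\eps^2 .
\]

\step{Step 3. The terms with $|v|\le1$.} The polynomials $\bz^\bn$ and $\bz^\bn\pm\bz^\bk$, $\bk\ne\bn$, have Mahler measure $0$. By \eqref{eq:key}, none of them lies in $(f)$. So the only $v\in V_\bn$ with $|v|\le1$ are $\bz^\bn$ and possibly $-\bz^\bn$, and both have $s^v=s_\bn$. By (i), (iii) and Step 2,
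\[
s_\bn\int_{X_f}\cos(2\pi x_\bn)\,d\mu(x)\ \ge\ \eps c-4\eps^2 .
\]
The choice $\eps=c/8$ gives \eqref{eq:signs}.
\end{proof}

\section{Bohr chaoticity of $(X_f,\alpha_f)$}\label{s:bohr}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bw$ be a non-trivial weight. Replacing $\bw$ by $i\bw$ if necessary, which does not affect \eqref{eq:BC}, we may assume that
\[
\beta\coloneqq\limsup_{N\to\infty}\frac1{N^d}\sum_{\bn\in[0,N-1]^d}|\Re w_\bn|>0 .
\]
Choose signs with $s_\bn\Re w_\bn=|\Re w_\bn|$ for $\bn\in\N^d$, and let $\mu$ be given by Proposition \ref{prop:signs}. For $\phi(x)=\cos2\pi x_\bo$ we have $\phi(\alpha_f^\bn x)=\cos2\pi x_\bn$, so the averages
\[
A_N(x)=\frac1{N^d}\sum_{\bn\in[0,N-1]^d}w_\bn\,\phi(\alpha_f^\bn x)
\]
satisfy
\[
\int|A_N|\,d\mu\ \ge\ \Re\int A_N\,d\mu\ \ge\ \frac{c^2}{16}\cdot\frac1{N^d}\sum_{\bn\in[0,N-1]^d}|\Re w_\bn| .
\]
They are bounded by $\|\bw\|_\infty$, so Fatou's lemma gives $\int\limsup_N|A_N|\,d\mu\ge c^2\beta/16>0$. Hence \eqref{eq:BC} holds for some $x\in X_f$.
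\end{proof}

It remains to check that atoral polynomials have positive Mahler measure. This is known, but the proof is short.

\begin{proof}[Proof of Theorem \ref{thm:atoral}]
By Theorem \ref{thm:main} and \eqref{eq:entropy}, we need only show that $\mm(f)>0$. If not, then $\mm(f)=0$ by Lemma \ref{lem:mahler}. A monomial in $R_d$ of Mahler measure $0$ is a unit, so $f$ has at least two terms. After renumbering the variables we can write $f=\sum_{j=a}^bp_jz_d^j$ with $a<b$, $p_j\in R_{d-1}$ and $p_ap_b\ne0$.

For almost every $\bt\in\T^{d-1}$, the polynomial $f(e(\bt),z_d)$ has $b-a\ge1$ nonzero roots $\zeta_i(\bt)$. Integrating \eqref{eq:jensen} over $\bt$ gives
\[
0=\mm(p_b)+\int\sum_i\log^+|\zeta_i(\bt)|\,d\bt=\mm(p_a)+\int\sum_i\log^+|\zeta_i(\bt)^{-1}|\,d\bt .
\]
Since $\mm(p_a),\mm(p_b)\ge0$ by Lemma \ref{lem:mahler}, both integrals vanish. Thus, for almost every $\bt$, all the $\zeta_i(\bt)$ lie on the unit circle. The projection of $\mathsf U(f)$ to $\T^{d-1}$ therefore has full measure, which is impossible for a finite union of smooth cells of dimension at most $d-2$.
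\end{proof}

\section{Concluding remarks: toral polynomials and Sidon sets}\label{s:remarks}

Actions of zero entropy are not Bohr chaotic \cite[Proposition 3.1]{FSV}. With Theorem \ref{thm:main} and \eqref{eq:entropy}, this shows that for every $d\ge1$ and every nonzero $f\in R_d$, the action $(X_f,\alpha_f)$ is Bohr chaotic if and only if its entropy is positive. For toral polynomials with $d\ge2$, the only earlier result we know of is \cite[Theorem 8.1]{FSV}, which concerns polynomials depending on a single variable.

\begin{exmp}
Bohr chaoticity for the toral polynomial $f=3-z_1-z_1^{-1}-z_2-z_2^{-1}$ was left open in \cite[Section 8]{FSV}. For $t$ near $\frac12$, the polynomial $f(e(t),z_2)$ has a root outside the closed unit disc. Hence $\mm(f)>0$ by \eqref{eq:jensen}, and Theorem \ref{thm:main} applies.
\end{exmp}

Our argument bypasses the gap theorem \cite[Theorem 7.3]{FSV}. It does not decide whether that theorem extends to toral polynomials, a question raised in \cite{FSV} and \cite{LS}.

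\begin{rem}
Let $\mm(f)>0$ and let $Q(x)=\sum_\bn a_\bn e(x_\bn)$ be a finite sum with complex coefficients. Apply Proposition \ref{prop:signs} to the signs of $\Re a_\bn$ and of $\Im a_\bn$, and integrate $\frac12(Q(x)+Q(-x))=\sum_\bn a_\bn\cos2\pi x_\bn$ against the two measures. The result is
\[
\sum_\bn|a_\bn|\le\frac{32}{c^2}\,\max_{x\in X_f}|Q(x)| .
\]
So the coordinate characters of $X_f$ form a Sidon set, with a constant depending only on the entropy. This is in the spirit of Pisier's entropy and arithmetic characterizations of Sidon sets \cite{Pisier}, which our proof does not use.
\end{rem}

\end{document}
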